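\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\boldsymbol\xi}
\newcommand{\ba}{\mathbf a}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short construction of supersonic flow onto a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform supersonic stream meets a solid wedge at time zero. Elling and Liu
proved that unsteady potential flow then has a self-similar solution with the
weak shock attached to the tip, provided that this shock is supersonic on both
sides and that a technical condition holds.

We give a short proof of their theorem, for all $\gamma\ge1$ and without the
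technical condition. A projective change of variables fixes the free boundary
and turns constant states into planes. Comparison with planes and Schauder's
fixed point theorem solve a modified problem, and a minimum principle for
$c^2-|z|^2$, where $z$ is the pseudo-velocity, removes the modifications.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A supersonic stream can be turned through a small angle by either of two
straight steady shocks, a weak one and a strong one. Experiments show the weak
one, and the steady equations do not explain this preference
\cite{CoF}. Elling and Liu \cite{EL} proposed to fill the whole domain with the
upstream state and let the flow evolve. They constructed a self-similar
solution in which the weak shock forms at the tip. Far from the tip the
solution has a plane shock parallel to the wall. A curved shock joins the two,
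and behind it lies an elliptic region bounded by two sonic arcs.

The difficulty is in that region. The shock is a free boundary, the equation
degenerates on the arcs, and the two meet in corners. Our purpose is to show
that all three obstacles can be handled with linear elliptic theory.

\subsection{Main result}

Let $\tau\in(0,\pi/2)$ and let the gas occupy
$U=\{\mathbf x\in\R^2:x_2>\max(0,x_1\tan\tau)\}$. Reflection in the $x_1$ axis
gives the symmetric wedge.\footnote{This is the corner drawn in \cite{EL}. The
formula for the wedge in Theorem~1 there, read literally, defines a half-plane;
in that case the plane $R$ shock of Section~\ref{sec:states} alone is a
solution.} For $\gamma\ge1$ and $\rho_I,c_I>0$ put
\[
 c^2=c_I^2(\rho/\rho_I)^{\gamma-1},\qquad
 \pi(\rho)=\int_{\rho_I}^{\rho}c^2\,\frac{d\rho}{\rho}.
\]
Unsteady potential flow with slip condition and upstream initial data is
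\begin{equation}\label{eq:problem}
\begin{gathered}
 \rho_t+\dv(\rho\nabla\phi)=0,\qquad
 \pi(\rho)=-\phi_t-\tfrac12|\nabla\phi|^2\qquad\text{in }(0,\infty)\times U,\\
 \nabla\phi\cdot n=0\ \text{ on }\partial U,\qquad
 \rho=\rho_I,\ \nabla\phi=v_I\ \text{ at }t=0.
\end{gathered}
\end{equation}
Another additive constant in $\pi$ would only change $\phi$ by a multiple of $t$.

\begin{theorem}\label{th:main}
Let $v_I=(M_Ic_I,0)$ with $M_I>0$. Suppose that there is a steady straight
compressive shock through the origin with upstream state $(\rho_I,v_I)$, whose
downstream velocity $v_L$ makes the counterclockwise angle $\tau$ with $v_I$
and satisfies $|v_L|>c_L$. Then \eqref{eq:problem} has a weak solution
$\phi\in C^{0,1}([0,\infty)\times\overline U)$ of the form
$\phi=t\psi(\mathbf x/t)$. In the plane of $\x=\mathbf x/t$ it has the following
structure.
\begin{enumerate}
\item There is one shock, a Lipschitz curve consisting of a segment of the given
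shock that starts at the tip, an analytic arc $S$, and a half-line parallel to
the ramp. Ahead of it the state is $(\rho_I,v_I)$. The density increases across
it, by an amount bounded away from zero.
\item Behind the two straight parts the flow is constant, up to two sonic arcs
$P_L$ and $P_R$. At the tip the constant state is $(\rho_L,v_L)$.
\item In the region $\Omega$ enclosed by $S$, the arcs and the ramp, $\psi$ is
analytic and $|\nabla\psi-\x|<c$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{EL}, a weak solution satisfies $\nabla\phi(0,\cdot)=v_I$ and
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_U\rho(\vartheta_t+\nabla\phi\cdot\nabla\vartheta)
 \,d\mathbf x\,dt+\int_U\rho_I\,\vartheta(0,\cdot)\,d\mathbf x=0
\end{equation}
for all $\vartheta\in C_c^\infty([0,\infty)\times\overline U)$.
\end{remark}

\begin{remark}
The hypotheses are conditions 1 and 2 of \cite[Theorem 1]{EL}. Condition 3 there,
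that the chord joining the ends of $S$ miss the upstream sonic disc, is not
needed. A shock with supersonic downstream state is the weak one \cite{E1}.
\end{remark}

\subsection{Related work}

Two earlier proofs are known to us. The one in \cite{EL} prescribes a slightly
subsonic pseudo-Mach number on the arcs, lets the corners move, and controls
them by differential inequalities along the arcs. It then computes a
Leray--Schauder degree on a set defined by some twenty constraints, by homotopy
to an isothermal plane shock. The monograph of Bae, Chen and Feldman \cite{BCF}
follows the method of \cite{CF1,CF2}, with monotonicity cones, weighted
estimates at the degenerate boundary, and again a degree argument. It already
removes condition 3. It also treats transonic tip shocks and proves optimal
regularity at the arcs, neither of which is attempted here.

We use no result of these works, but several of their ideas. The coordinates
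and the flow pattern are those of \cite{EL}. Propositions \ref{pr:int} and
\ref{pr:shock} are versions, for a modified equation, of the ellipticity
principle of \cite{EL0} and of its boundary form in \cite{EL}. Cutting off the
ellipticity, imposing Dirichlet data on the arcs, and comparing with the
constant states are devices of \cite{CF1,CF2,BCF}. The convexity in
Proposition~\ref{pr:h} is closely related to the convexity of the shock polar
\cite{E1,E2}. Our change of variables is a relative of the partial hodograph
transform \cite{KN}, the auxiliary boundary condition \eqref{eq:vent} is of
Venttsel's type \cite{V}, and Lemma~\ref{le:P} and the identity used in
\eqref{eq:det} go back to Bernstein.

\subsection{Overview}

Section~\ref{sec:pf} writes the shock relations in terms of one convex function.
Section~\ref{sec:max} contains the maximum principles, three pointwise
computations for $E=c^2-|z|^2$. Section~\ref{sec:con} constructs the flow. No
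homotopy, weighted space or estimate for a degenerate equation occurs.

Besides the strong maximum principle, Hopf's lemma, Schauder's estimates and
Schauder's fixed point theorem \cite{GT}, we quote three classical facts.
\begin{itemize}
\item[(F1)] On a bounded convex plane domain, a uniformly elliptic operator
$a^{ij}\partial_{ij}$ with bounded measurable coefficients maps $H^2\cap H^1_0$
isomorphically onto $L^2$. The norm of the inverse depends only on the domain and
the ellipticity bounds. (See \cite[Theorem 3]{SS}; the Cordes condition is
automatic in the plane.)
\item[(F2)] Let $G\in H^1$ solve $\dv(\mathcal A\nabla G+f)=0$, with $\mathcal A$
bounded, measurable and uniformly elliptic, not necessarily symmetric, and
$f\in L^q$ for all $q<\infty$. Then $\nabla G$ lies in some $L^q$ with $q>2$,
with an estimate, locally in the interior and up to smooth boundary arcs on
which $G=0$ \cite{Me}.
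\item[(F3)] A smooth solution of an analytic elliptic equation is analytic, also
up to an analytic boundary carrying an analytic oblique boundary condition
\cite[Chapter 6]{Mo}. This is used only for the word ``analytic'' in
Theorem~\ref{th:main}.
\end{itemize}

\subsection{Notation}

We write $\x=(\xi,\eta)$ and $(z_1,z_2)^\perp=(-z_2,z_1)$. For matrices,
$a:M=\sum a^{ij}M_{ij}$ and $M(p,q)=p\cdot Mq$. The \emph{jet} of a function at a
point consists of the point, the value and the gradient. Velocities are scaled
so that $c_I=1$. The index $j$ stands for $L$ or $R$.

\section{Potential flow}\label{sec:pf}

\subsection{Self-similar potential flow}

Our unknown is $u=\psi^I-\psi$, where $\psi^I=v_I\cdot\x-\frac12|v_I|^2$ is the
upstream potential. The velocity is $v=v_I-\nabla u$. The pseudo-velocity
$z=v-\x$, the enthalpy $\pi$ and the quantity $E=c^2-|z|^2$ are functions of the
jet of $u$:
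\begin{equation}\label{eq:jet}
 z=v_I-\x-\nabla u,\quad \pi=u+\tfrac12|\x-v_I|^2-\tfrac12|z|^2,\quad
 E=1+(\gamma-1)\pi-|z|^2.
\end{equation}
These formulas are unchanged if $\x$ and all velocities undergo the same rigid
motion. With $M=D^2u$ they give
\begin{gather}
 \nabla z=-I-M,\qquad\nabla\pi=Mz,\qquad\nabla E=2z+(\gamma+1)Mz,\label{eq:der}\\
 E+\tfrac{\gamma+1}2|z|^2\ge1\quad\text{where }u\ge0.\label{eq:low}
\end{gather}
Conservation of mass reads $\dv(\rho z)+2\rho=0$. For smooth $u$ this is
$c^2\tr M=M(z,z)$, that is,
\begin{equation}\label{eq:pf}
 (E\,I+z^\perp\otimes z^\perp):D^2u=0.
\end{equation}
The equation is elliptic where $E>0$. Affine functions $u$ are the constant states.

\subsection{Shock conditions}

Consider a curve with $u\equiv0$ on one side and $u>0$ on the other, where
$\nabla u=-rN$ with $r>0$ and $|N|=1$. Thus $N$ points upstream. The normal
pseudo-speeds ahead and behind are
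\[
 \sigma=(\x-v_I)\cdot N,\qquad z_n=-z\cdot N=\sigma-r,
\]
and \eqref{eq:jet} gives $\pi=r\sigma-r^2/2=r(\sigma+z_n)/2$ behind. The curve is
a compressive shock if $\rho z_n=\rho_I\sigma$ and $\rho>\rho_I$.

\begin{proposition}\label{pr:h}
There is an increasing convex function $h$ on $[0,\infty)$, analytic for $r>0$,
with $h(0)=0$ and $h'(0)=1$, such that the curve is a compressive shock if and
only if
\[
 \pi=h(r),\qquad\text{equivalently}\qquad r\sigma=H(r):=h(r)+r^2/2.
\]
In that case
\begin{equation}\label{eq:hineq}
 0<z_n^2<h'(r)z_n<c^2.
\end{equation}
\end{proposition}

\begin{proof}
For $\pi\ge0$ put
$T(\pi)=\frac{\rho-\rho_I}{\rho+\rho_I}=\tanh(\frac12\log\frac\rho{\rho_I})$.
The relation $\rho z_n=\rho_I\sigma$ says that $T=r/(\sigma+z_n)$, or
$r^2=2\pi T(\pi)$. Since $d\log\rho/d\pi=c^{-2}$ is positive and nonincreasing,
$T$ is increasing and concave. So is the geometric mean $\sqrt{2\pi T(\pi)}$,
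which is unbounded and has slope $1$ at $0$. Let $h$ be its inverse.

At a shock $\sigma=H(r)/r>0$, hence $z_n>0$. Differentiating $r^2=2\pi T$, with
$T'=(1-T^2)/(2c^2)$, gives $h'=c^2(\sigma+z_n)/(c^2+\sigma z_n)$. This can be
rearranged as
\[
 \sigma(c^2-h'z_n)=c^2(h'-z_n).
\]
By convexity $h'\ge h/r=(\sigma+z_n)/2>z_n$, so both sides are positive.
\end{proof}

\subsection{Constant states and sonic arcs}\label{sec:states}

Rotate and translate so that the ramp lies on $\eta=0$, the gas lies above it,
and $v_I=(0,-V)$ with $V=M_I\sin\tau$. The slip condition on the ramp is
$u_\eta=-V$.

The given shock, called the \emph{$L$ shock}, has $v_L=v_I+r_LN_L$ parallel to the
ramp. Since gas crosses it from the upstream side,
$N_L=(-\sin\beta,\cos\beta)$ with $0<\beta<\pi/2$. Hence $r_L=V/\cos\beta$ and
$v_L=(-V\tan\beta,0)$. The \emph{$R$ shock} is the horizontal shock with
$N_R=(0,1)$ and $r_R=V$, so that $v_R=0$. The states behind these shocks are
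\[
 u^j=H(r_j)-r_j(\x-v_I)\cdot N_j .
\]
We write $\sigma_j$ and $z_j$ for their values of $\sigma$ and $z_n$. As $r_L>r_R$,
we have $\rho_L>\rho_R$ and $\sigma_L>\sigma_R>1$. The function
$s^j=\eta+u^j/V$ depends only on $\xi$, and shock $j$ is the line
$\eta=s^j(\xi)$.

The distance from $v_j$ to shock $j$ is $z_j<c_j$, so the shock is a secant of the
sonic circle $|\x-v_j|=c_j$. The hypothesis of Theorem~\ref{th:main} says that the
tip lies to the left of the $L$ circle. Thus $s^j>0$ on the whole of circle $j$.
Let $P_L$ be the closed arc that rises from the leftmost point of the $L$ circle
until it first meets the $L$ shock. Define $P_R$ likewise, starting from the
rightmost point of the $R$ circle. For a point $v_j+c_je$ of $P_j$ put
\[
 \ell_e(\x)=c_j-(\x-v_j)\cdot e .
\]
This function vanishes on the tangent to the arc, and $\ell_e(0)>0$. The
inequality $u^j\ge0$ on $P_j$ means that
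\begin{equation}\label{eq:eN}
 e\cdot N_j\le z_j/c_j.
\end{equation}

\begin{lemma}\label{le:order}
On $P_L$ we have $\xi<0$ and $s^L<s^R$. On $P_R$ we have $\xi>0$, and
$s^R<s^L$ for all $\xi\ge0$.
\end{lemma}

\begin{proof}
The foot $v_j+z_jN_j$ of the perpendicular from $v_j$ to shock $j$ has height
$Vz_j/r_j=V\rho_I/(\rho_j-\rho_I)$. For $j=R$ this is the constant $s^R$, and for
$j=L$ it is smaller. The arc $P_L$ lies to the left of the $L$ foot, which has
$\xi<0$, and $s^L$ is increasing. This proves the first claim. The arc $P_R$ lies
to the right of the $R$ foot, and $u^j(0)=H(r_j)-V^2$ shows that $s^L(0)>s^R$.
\end{proof}

\section{Maximum principles}\label{sec:max}

\subsection{Functions of the tangent plane}

\begin{lemma}\label{le:P}
Let $w$ solve $a:D^2w=0$ in a plane domain, with $a$ symmetric positive definite,
and let $\nabla P=(D^2w)b$ for a vector field $b$, all functions being smooth.
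Where $b\ne0$, the strong maximum principle and Hopf's lemma hold for $\pm P$.
\end{lemma}

\begin{proof}
A symmetric matrix $M$ with $Mb=0$ is a multiple of $b^\perp\otimes b^\perp$, and so
vanishes if also $a:M=0$. Hence $|D^2w|\le K|\nabla P|$ locally. By the
differentiated equation, $a:D^2P$ is a linear expression in $D^2w$. Therefore
$|a:D^2P|\le K'|\nabla P|$ locally.
\end{proof}

\subsection{Ellipticity in the interior}

For $\delta>0$ choose a smooth function $m=m_\delta(E)$ with $0\le m'\le1$ and
$\max(E,\delta)\le m\le\max(E,2\delta)$. We replace \eqref{eq:pf} by
\begin{equation}\label{eq:mod}
 a:D^2u=0,\qquad a=m(E)I+z^\perp\otimes z^\perp .
\end{equation}
This equation is elliptic at every jet, and agrees with \eqref{eq:pf} where
$E\ge2\delta$.

Fix a smooth function $\omega:\R^2\to[0,1]$, even in $\eta$ and constant outside a
compact set, that vanishes exactly on $P_L\cup P_R$ and its mirror image. In the
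rest of this section $u$ is a smooth solution of \eqref{eq:mod},
$0<\delta\le\kappa\le\frac12$, and
\[
 P=E-\kappa\omega .
\]
Wherever $P<0$ we have $m\le2\kappa$.

\begin{proposition}\label{pr:int}
Given $K$, the following holds for all small $\kappa$: the function $P$ has no
negative local minimum at an interior point where $u\ge0$ and $|z|\le K$.
\end{proposition}

\begin{proof}
At such a point $|z|^2\ge1/(\gamma+1)$ by \eqref{eq:low}, and $\nabla E=O(\kappa)$.
So $Mz=-\frac2{\gamma+1}z+O(\kappa)$. Together with \eqref{eq:mod} this gives
$M=O(1)$ and $M(z^\perp,z^\perp)=-m\tr M=O(\kappa)$. Differentiate the formula for
$\nabla E$ in \eqref{eq:der}, and eliminate third derivatives by applying
$z\cdot\nabla$ to \eqref{eq:mod}. The result is
\begin{align*}
 a:D^2E={}&-2\tr a-(\gamma+1)\,a:M^2\\
 &-(\gamma+1)\Big(m'\,(z\cdot\nabla E)\tr M-2M\big(z^\perp,(z+Mz)^\perp\big)\Big).
\end{align*}
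The second line is $O(\kappa)$, because $z+Mz$ is a multiple of $z$ up to
$O(\kappa)$. Also $a:M^2\ge0$. Hence $a:D^2P\le-2|z|^2+O(\kappa)<0$, which is
impossible at a minimum.
\end{proof}

\subsection{Ellipticity at shocks}

\begin{proposition}\label{pr:shock}
Suppose that $u=0$, $\nabla u=-rN$ and $\pi=\tilde h(r)$ on a smooth boundary
curve with outer normal $N$, where $r>0$ and $\tilde h$ is smooth. Write
$z=z_tt-z_nN$ with $t=N^\perp$. Given $K$, the following holds for all small
$\kappa$: the function $P$ has no negative local minimum at a point of the curve
where
\begin{equation}\label{eq:hyp}
 |z|\le K,\qquad1\le\tilde h'\le K,\qquad|z_t|\ge1/K,\qquad
 |z|^2-\tilde h'z_n\ge1/K .
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ now denote $(\gamma+1)D^2u$. At such a point, the tangential derivative of
$\pi=\tilde h(r)$, the condition $t\cdot\nabla P=0$, and \eqref{eq:mod} read
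\begin{align}
 z_tM_{tt}+(\tilde h'-z_n)M_{tN}&=0,\label{eq:tang}\\
 z_tM_{tt}-z_nM_{tN}&=-2z_t+O(\kappa),\notag\\
 (m+z_n^2)M_{tt}+2z_nz_tM_{tN}+(m+z_t^2)M_{NN}&=0.\notag
\end{align}
Up to errors $O(\kappa)$, the solution is
\[
 M_{tN}=\frac{2z_t}{\tilde h'},\qquad M_{tt}=-\frac{2(\tilde h'-z_n)}{\tilde h'},
 \qquad M_{NN}=\frac{2z_n^2(\tilde h'-z_n)-4z_nz_t^2}{\tilde h'z_t^2}.
\]
Therefore
\[
 N\cdot\nabla P=-2z_n+z_tM_{tN}-z_nM_{NN}+O(\kappa)
 =\frac{2|z|^2(|z|^2-\tilde h'z_n)}{\tilde h'z_t^2}+O(\kappa)>0 .
\]
At a minimum the outer derivative cannot be positive.
\end{proof}

\subsection{Ellipticity on the arcs}

\begin{proposition}\label{pr:arc}
Suppose that near a point of $P_j$ the domain is the inside of sonic circle $j$,
with $u=u^j$ on the circle and $u\le u^j$ inside. If $P$ has a local minimum at
that point, then $P\ge-O(\delta)$ there.
\end{proposition}

\begin{proof}
At the point $v_j+c_je$ we have $\omega=0$, $\nabla\omega=0$ and
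$\nabla u=\nabla u^j+\mu e$ with $\mu\ge0$. Thus
\begin{equation}\label{eq:Earc}
 z=-(c_j+\mu)e,\qquad E=-\tfrac{\gamma+1}2\big((c_j+\mu)^2-c_j^2\big)\le0,
\end{equation}
and $m\le2\delta$. The boundary data give $M(e^\perp,e^\perp)=\mu/c_j$, so
\eqref{eq:mod} gives $mM(e,e)\le-c_j\mu$. At a minimum
\[
 0\ge e\cdot\nabla E=-|z|\big(2+(\gamma+1)M(e,e)\big),
\]
whence $M(e,e)\ge-1$. So $\mu\le2\delta/c_j$, and \eqref{eq:Earc} finishes the proof.
\end{proof}

\section{Construction of the flow}\label{sec:con}

\subsection{Approach}

We modify the equation as in \eqref{eq:mod}, and we modify the shock condition
for very weak shocks. The modified problem is solved on a fixed domain, with
gradient bounds that do not depend on the coefficients of the equation. A radial
barrier keeps the shock away from the upstream sonic circle. The results of
Section~\ref{sec:max} then give $E\ge\kappa\omega-O(\delta)$, which removes both
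modifications as $\delta\to0$.

\subsection{Parameters}\label{sec:par}

For $0<\alpha<1$ put $\sigma_1=1+\alpha^2/16$. With $R=|\x-v_I|\in[V,\sigma_1]$,
define
\begin{equation}\label{eq:bar}
 y(R)=\frac\alpha R\sqrt{1+\alpha^2/4-R^2},\qquad
 \underline u(\x)=\int_R^{\sigma_1}y .
\end{equation}
Fix $\alpha$ so small that $\sigma_1<\sigma_R$, and that $y<V$ and
$\underline u<V(\sigma_R-\sigma_1)$ on this range of $R$, which may be empty.
Then fix $r_0>0$ so small that $r_0<\min(\alpha^2/8,V)$ and
\begin{equation}\label{eq:r0}
 (\sigma_1-r_0)^2>\max\{H'(r_0)^2,\ 1+(\gamma-1)H(r_0)\}.
\end{equation}
This is possible since $H(0)=0$ and $H'(0)=1$.

Define $\tilde H$ by $\tilde H=H$ on $[r_0,\infty)$ and $\tilde H''=\zeta H''$, where
$\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ near $0$, and $\zeta=1$ on
$[r_0,\infty)$. Put $\tilde h=\tilde H-r^2/2$. Then $\tilde H$ is convex and
increasing, and
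\begin{equation}\label{eq:Ht}
 \tilde h'\ge h'\ge1,\qquad r\tilde H'-\tilde H\ge-\tilde H(0)>0 .
\end{equation}
For an affine function $w$ let
\[
 g(w)=w(v_I)-\tilde H(|\nabla w|).
\]
The \emph{modified shock condition} is that the tangent plane of $u$ have $g=0$.
Where $u=0$ it says that $r\sigma=\tilde H(r)$, or $\pi=\tilde h(r)$. It is the true
condition if $r\ge r_0$. In particular $g(u^j)=0$.

\begin{lemma}\label{le:super}
If $v_j+c_je\in P_j$ and $\mu>0$, then $g(u^j-\mu\ell_e)<0$.
\end{lemma}

\begin{proof}
We have $\ell_e(v_I)=c_j+r_j\,e\cdot N_j$ and
$|\nabla u^j+\mu e|\ge r_j-\mu\,e\cdot N_j$. As $\tilde H$ is increasing and lies
above its tangent at $r_j$,
\[
 g(u^j-\mu\ell_e)\le-\mu\big(c_j-h'(r_j)\,e\cdot N_j\big).
\]
This is negative by \eqref{eq:eN} and \eqref{eq:hineq}.
\end{proof}

\subsection{A fixed domain}\label{sec:fix}

With $s=\eta+u/V$, apply to the graph of $u$ the projective map
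\begin{equation}\label{eq:proj}
 (X,Y,Z)=\frac{(\xi,\eta,1)}s,\qquad\text{with inverse}\qquad
 \x=\frac{(X,Y)}Z,\quad u=\frac{V(1-Y)}Z .
\end{equation}
The ramp becomes $Y=0$ and the shock becomes $Y=1$. The new unknown is $Z(X,Y)$.

\paragraph{Planes.}
An affine function $\Pi=AY+BX+C(1-Y)$ with $C>0$ corresponds to
\begin{equation}\label{eq:plane}
 u^\Pi=\frac VC(1-B\xi-A\eta),\qquad\text{and}\qquad
 u^\Pi-u=\frac V{CZ}(Z-\Pi)
\end{equation}
at corresponding points. We write $g(\Pi)$ for $g(u^\Pi)$. Multiplying $\Pi$ by a
factor greater than $1$ lowers $u^\Pi$, and hence $g$, by a positive constant.
For $(A,B)\ne0$, the function
\[
 Cg(\Pi)=V(1+VA)-C\tilde H\big(V|(A,B)|/C\big)
\]
has positive $C$-derivative by \eqref{eq:Ht}, and runs from $-\infty$ to $\infty$
as $C$ runs through $(0,\infty)$. So there is a smooth function $\Gamma(A,B)>0$ such
that $g(\Pi)$ has the sign of $C-\Gamma(A,B)$.

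For a function $Z$, the letters $A,B,C$ refer to its tangent plane:
\[
 B=Z_X,\qquad C=Z-XZ_X-YZ_Y,\qquad A=C+Z_Y .
\]
On $Y=1$ we have $A=Z-XZ_X$, and the modified shock condition is $C=\Gamma(A,B)$.
The slip condition is $Z_Y=0$ on $Y=0$.

\paragraph{The equation.}
Where $Z>0$ and $C>0$, the map $(X,Y)\mapsto\x$ has Jacobian $C/Z^3>0$.
Differentiating $sZ(\x/s)=1$ twice gives $C\,D^2u=-Vs\,J^T(D^2Z)J$, where
$J=\partial(X,Y)/\partial\x$ depends only on the jet of $Z$. So \eqref{eq:mod}
becomes
\begin{equation}\label{eq:Zeq}
 \ba(X,Y,Z,\nabla Z):D^2Z=0,
\end{equation}
with $\ba=JaJ^T$. Written in terms of $s$, equation \eqref{eq:mod} and the function
$E$ are invariant under $\eta\mapsto-\eta$. Hence \eqref{eq:Zeq} is invariant under
$Y\mapsto-Y$.

\paragraph{The domain.}
The states $u^j$ correspond to $Z^R=1/s^R$ and $Z^L=(1-X\tan\beta)/s^L(0)$. Since
$s^j>0$ on sonic circle $j$, the map $\x\mapsto\x/s^j(\xi)$ takes that circle to an
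ellipse symmetric about $Y=0$. It takes $P_j$ to an arc $\Sigma_j$ that rises from
the outer vertex of the ellipse until it first meets $Y=1$, which it does
transversally. Thus $\Sigma_j$ is a smooth graph $X=X_j(Y)$ over $[0,1]$, with $X_L$
negative and convex, and $X_R$ positive and concave. The domains
\[
 Q=\{X_L<X<X_R,\ 0<Y<1\}
\]
and $Q^*$, its double across $Y=0$, are convex. We call $\Sigma_L,\Sigma_R$ the
\emph{sides}, their upper endpoints the \emph{corners}, and the open segment between
the corners the \emph{top}. By Lemma~\ref{le:order} and \eqref{eq:plane},
$Z^j=\max(Z^L,Z^R)$ on $\Sigma_j$.

For the point of $\Sigma_j$ that corresponds to $v_j+c_je$, let $\hat\ell_e$ be the
affine function that vanishes on the tangent to $\Sigma_j$ there and equals $1$ at
the origin. Then $\hat\ell_e\ge0$ on $\overline Q$, $\partial_Y\hat\ell_e\le0$, and
$\hat\ell_e$ has a positive lower bound on the other side, uniformly in $e$.
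Projective maps preserve the family of planes through a line. So for $\lambda>0$
the plane $Z^j+\lambda\hat\ell_e$ corresponds to $u^j-\mu\ell_e$ for some $\mu$, and
\eqref{eq:plane} at the origin shows that $\mu>0$. By Lemma~\ref{le:super},
\begin{equation}\label{eq:gneg}
 g(Z^j+\lambda\hat\ell_e)<0\qquad\text{for }\lambda>0 .
\end{equation}

\paragraph{Cuts.}
If $Z\in H^2(Q)$ is smooth except at the corners, there are circular arcs about
each corner, joining the side to the top and with radii tending to $0$, along which
$\int|D^2Z|\to0$. Otherwise $\int_Q|D^2Z|^2$ would diverge like $\int dr/r$. We call
these arcs \emph{cuts}; the oscillation of $\nabla Z$ on them tends to $0$. Maximum
principles for derivatives, and Green's formula, will always be applied with the
corners removed along cuts, and the cuts are then allowed to shrink.

\subsection{Existence for the modified problem}

\begin{proposition}\label{pr:ex}
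There is a compact set $\cK$ of jets, on which $Z>0$ and $C>0$, with the following
property. Let $\ba$ be any smooth, bounded, uniformly positive definite symmetric
matrix function on $\overline{Q^*}\times\R^3$ that is invariant under the reflection
$Y\mapsto-Y$. Then \eqref{eq:Zeq} has a solution $Z\in H^2(Q^*)$ which is even in
$Y$, is smooth on $\overline Q$ except at the corners, has its jets in $\cK$, and
satisfies
\[
 Z=Z^j\text{ on }\Sigma_j,\qquad C=\Gamma(A,B)\text{ on the top},\qquad
 Z\ge\max(Z^L,Z^R)\text{ in }Q.
\]
On the cuts at the corner of $\Sigma_j$, the gradient $\nabla Z$ tends to $\nabla Z^j$.
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary problem.}
Choose a smooth function $\theta>0$ with $\theta(Z)=Z$ for $Z\ge Z^R$ and
$\theta(Z)<Z^R$ otherwise. Let $F(X,Z,p)=A-\Gamma(A,p)$ with $A=\theta(Z)-Xp$; this is
smooth because $(A,p)\ne0$. For $\epsilon>0$ we first impose on the top
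\begin{equation}\label{eq:vent}
 \epsilon Z_{XX}=\tanh\big(Z_Y-F(X,Z,Z_X)\big).
\end{equation}
Where $Z\ge Z^R$, the right-hand side is $\tanh(\Gamma(A,B)-C)$.

Given an even $\bar Z\in H^{7/4}(Q^*)$, whose gradient has a trace in $L^2$, evaluate
$\ba$ and the right-hand side of \eqref{eq:vent} at $\bar Z$. Integrate
\eqref{eq:vent} with the values $Z^j$ at the corners. This gives Dirichlet data
$\varphi$ on the top, bounded in $C^{1,1}$ independently of $\bar Z$. To extend the
data, take a smooth $Z_0(X)$ equal to $Z^j$ on $\Sigma_j$, and transport
$\varphi-Z_0$ affinely to each horizontal section of $Q^*$. By (F1) the linear
Dirichlet problem has a unique solution $Z$, which is even and is bounded in
$H^2(Q^*)$ independently of $\bar Z$.

The map $\bar Z\mapsto Z$ therefore has precompact range in $H^{7/4}$. It is
continuous: if $\bar Z_k\to\bar Z$, then along a subsequence the bounded coefficients
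converge almost everywhere, so the weak $H^2$ limit of the solutions is the unique
solution for $\bar Z$. Schauder's theorem gives a fixed point $Z$. By
Lemma~\ref{le:reg} it is smooth in $Q^*$ and up to the sides, and $C^{1,\nu}$ up to
the top, away from the corners. Then \eqref{eq:vent} and Schauder's estimates give
smoothness up to the top as well.

\emph{Step 2: comparison with planes.}
If $\min Z<Z^R$, the minimum is attained on the top, with $Z_X=0$, $Z_{XX}\ge0$ and
$Z_Y\le0$. A constant plane below $Z^R$ has $g>0$, so $F(X,Z,0)>0$ there. This
contradicts \eqref{eq:vent}. Hence $Z\ge Z^R$.

Fix $\lambda_0$ so large that every plane $\Pi=Z^j+\lambda_0\hat\ell_e$ satisfies
$\Pi\ge Z$ on both sides. Then $\Pi>0$ on their convex hull $\overline Q$. Suppose
that $k=\max Z/\Pi>1$, so that $k\Pi$ touches $Z$ from above at a point not on the
sides. The strong maximum principle excludes the interior. Hopf's lemma excludes
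$Y=0$, since $\Pi_Y\le0=Z_Y$ there. At a contact point on the top, $Z$ and $k\Pi$
have the same $A$ and $B$, while $Z_{XX}\le0$ and $Z_Y\ge k\Pi_Y$. So $C$ is no larger
for $Z$ than for $k\Pi$, and for $k\Pi$ it is less than $\Gamma(A,B)$ by
\eqref{eq:gneg}. This contradicts \eqref{eq:vent}. The same argument from below
applies to $Z^L/k$, which has $g>0$ for $k>1$. Thus
\begin{equation}\label{eq:sand}
 Z^j\le Z\le Z^j+\lambda_0\hat\ell_e\qquad\text{in $Q$, for all $j$ and $e$.}
\end{equation}
In particular, at each point of $\Sigma_j$ other than the corner,
\begin{equation}\label{eq:side}
 \text{the tangent plane of $Z$ is }Z^j+\lambda\hat\ell_e\text{ with }
 0\le\lambda\le\lambda_0 .
\end{equation}

\emph{Step 3: a bound for $Z_X$.}
Lemma~\ref{le:P} applies to $B=Z_X$ in $Q^*$. Suppose that $B$ is not constant and
attains its maximum on the top. There $B_X=0$, $B_{XX}\le0$ and $B_Y>0$. Along the top
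$A_X=-XB_X$, so $F=A-\Gamma(A,B)$ is stationary at that point. The $X$-derivative of
\eqref{eq:vent} now says that $B_{XX}$ has the sign of $B_Y$, a contradiction.
Minima are excluded in the same way. On the sides and the cuts $B$ is controlled by
\eqref{eq:side}. So $Z$ and $Z_X$ are bounded, independently of $\epsilon$ and $\ba$.

\emph{Step 4: the limit $\epsilon\to0$.}
In two dimensions \eqref{eq:Zeq} implies $|D^2Z|^2\le-\Lambda\det D^2Z$, with
$\Lambda$ depending on the ellipticity of $\ba$. By Green's formula,
\begin{equation}\label{eq:det}
 \int_Q|D^2Z|^2\le\Lambda\oint_{\partial Q}Z_Y\,dZ_X ,
\end{equation}
with counterclockwise orientation. The bottom contributes nothing, and the
contribution of the cuts tends to $0$. The top contributes
\[
 -\int Z_YZ_{XX}\,dX\le-\int F(X,Z,Z_X)Z_{XX}\,dX,
\]
because $Z_Y-F$ and $Z_{XX}$ have the same sign. On $\Sigma_j$ the Dirichlet condition
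gives
\begin{equation}\label{eq:sidebc}
 Z_Y=-X_j'(Y)(Z_X-Z^j_X).
\end{equation}
So three integrals remain, each of the form $\int f(t,p(t))p'(t)\,dt$ with $p=Z_X$.
By Step 3, the functions $p$, $f$ and $f_t$ are bounded on the relevant ranges. With
$\Phi(t,p)=\int_0^pf(t,q)\,dq$, such an integral equals $[\Phi]-\int\Phi_t\,dt$ and is
therefore bounded.

Hence $Z$ is bounded in $H^2$ as $\epsilon\to0$. A subsequence converges weakly in
$H^2$ and strongly in $H^{7/4}$. The limit, again called $Z$, satisfies
\eqref{eq:Zeq}, \eqref{eq:sand} and the bound for $Z_X$. The left-hand side of
\eqref{eq:vent} tends to $0$ as a distribution, so $Z_Y=F$ on the top, which is the
condition $C=\Gamma(A,B)$. By Lemma~\ref{le:reg}, $Z$ is smooth except at the
corners, and so \eqref{eq:side} holds for it too.

\emph{Step 5: the corners and the set $\cK$.}
At one end of a cut the tangent plane has the form \eqref{eq:side}, and at the other
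it has $g=0$. Every limit of tangent planes along the cuts has both properties. By
\eqref{eq:gneg} it is $Z^j$.

The derivative $Z_Y$ vanishes on the bottom, equals $F$ on the top, and is bounded on
the sides and cuts. By Lemma~\ref{le:P} it is bounded in $Q$. Finally
$\nabla C=-(D^2Z)(X,Y)^T$, so $C$ attains its minimum over $Q^*$ on the boundary or at
the origin. At the origin $C=Z\ge Z^R$. On $\Sigma_j$ we have $C\ge Z^j(0,0)>0$ by
\eqref{eq:side}, and likewise in the limit on the cuts. On the top $C=\Gamma(A,B)$,
where $(A,B)$ is bounded and $A+BX\ge Z^R$. So $C$ has a positive lower bound. None
of these bounds depends on $\ba$, and they define $\cK$.
\end{proof}

We take $\cK$ symmetric under reflection. Given $\delta$, we apply
Proposition~\ref{pr:ex} to a matrix $\ba$ that equals $JaJ^T$ near $\cK$ and the
identity far from it, and call the solution $Z_\delta$.

Extend $Z=Z_\delta$ to the strip $0\le Y\le1$ by $Z^L$ to the left of $Q$ and by $Z^R$
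to the right. Along each ray $t\mapsto te$, the function $t/Z(te)$ has derivative
$C/Z^2$, which is bounded below on $Q$ independently of $\delta$ and is positive
outside $Q$. So $(X,Y)\mapsto\x$ is a homeomorphism of the strip onto its image, and
\eqref{eq:proj} defines a function $u$ there. The two outer parts of the strip map
onto the regions behind the straight shocks and outside the sonic arcs, where $u=u^L$
and $u=u^R$. The domain $Q$ maps onto a region $\Omega$ bounded by the ramp, the arcs,
and a Lipschitz curve $S$, which is the image of the top. In $\Omega$ the function $u$
solves \eqref{eq:mod}, the jets of $u$ are bounded independently of $\delta$, and
$0<u\le\min(u^L,u^R)$. On $S$ we have $u=0$ and the modified shock condition. There
$N=(B,A)/|(A,B)|$ by \eqref{eq:plane}, so
\begin{equation}\label{eq:star}
 \x\cdot N=|(A,B)|^{-1}>0 .
\end{equation}
Since $\x\cdot(\x-v_I)=|\x|^2+V\eta>0$ on $S$, it follows that
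\begin{equation}\label{eq:par}
 \text{if $\x-v_I$ is parallel to $N$ at a point of $S$, then }\sigma=|\x-v_I|.
\end{equation}

\subsection{Shock location}

\begin{proposition}\label{pr:loc}
On $S$ we have $|\x-v_I|\ge\sigma_1$.
\end{proposition}

\begin{proof}
Recall \eqref{eq:bar}, and note that $R\ge V$ on $\overline\Omega$. It suffices to show
that $u\ge\underline u$ on $\overline\Omega\cap\{R\le\sigma_1\}$. Suppose that
$\underline u-u$ has a positive maximum on this set. Put $k=Ry$ and
$D=1+\alpha^2/4-R^2$. Then $D\ge\alpha^2/16$, so $k\ge\alpha^2/4$ and
$\alpha^2/8<y<R$.

The maximum is not on $R=\sigma_1$, where $\underline u=0$. It is not on $P_j$, where
$u\ge r_j(\sigma_j-\sigma_1)>\underline u$. It is not on the ramp, where
$(\underline u-u)_\eta=V(1-y/R)>0$.

At a maximum on $S$ we would have $\nabla(\underline u-u)=\lambda N$ with
$\lambda\ge0$, that is, $y(\x-v_I)/R=(r-\lambda)N$. By \eqref{eq:par}, $\sigma=R$ and
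$r\ge y>\alpha^2/8>r_0$. Then $R=H(r)/r\ge1+r/2>\sigma_1$, a contradiction.

At an interior maximum $\nabla u=\nabla\underline u$, so $z$ is radial with
$|z|=R-y$. Since $u\ge0$,
\[
 m\ge E\ge1-R^2+(\gamma+1)y(R-y/2)\ge1-R^2+k\ge D .
\]
As $\Delta\underline u=-k'/R=k/D$ and $D^2u\ge D^2\underline u$, we obtain
\[
 0=a:D^2u\ge a:D^2\underline u=\frac{mk}D-\frac{|z|^2k}{R^2}>0,
\]
again a contradiction.
\end{proof}

\subsection{Ellipticity and shock strength}

\begin{proposition}\label{pr:E}
There is a $\kappa>0$ such that, for all small $\delta$,
\begin{equation}\label{eq:E}
 E\ge\kappa\omega-O(\delta)\ \text{ in }\Omega,\qquad r>r_0\ \text{ on }S .
\end{equation}
\end{proposition}

\begin{proof}
Consider all jets in $\cK$ that lie on $Y=1$ and satisfy $g=0$ and
$|\x-v_I|\ge\sigma_1$. They form a compact set that is independent of $\delta$ and
contains the jets on $S$. Both \eqref{eq:star} and \eqref{eq:par} hold on it. We claim
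that those of its jets which have $E\le0$ satisfy
\begin{equation}\label{eq:claim}
 z_t\ne0,\qquad|z|^2>\tilde h'z_n .
\end{equation}
If $r\ge r_0$, this follows from $|z|^2\ge c^2$ and \eqref{eq:hineq}. If $r\le r_0$,
then $|z|\ge\sigma_1-r_0$, while $\tilde h'$ and $\sigma$ are at most $H'(r_0)$. So
\eqref{eq:r0} gives $\tilde h'z_n\le H'(r_0)^2<|z|^2$. Also $\sigma<\sigma_1$, so
$z_t\ne0$ by \eqref{eq:par}. We note that in this second case
\begin{equation}\label{eq:neg}
 E\le1+(\gamma-1)H(r_0)-(\sigma_1-r_0)^2<0 .
\end{equation}

By compactness, \eqref{eq:claim} yields a $K$ such that \eqref{eq:hyp} holds at all
jets of the set with $E\le1/K$. Enlarge $K$ so that $|z|\le K$ on $\cK$. Fix
$\kappa\le1/K$ small enough for Propositions \ref{pr:int} and \ref{pr:shock}, and let
$\delta\le\kappa$.

Double $\Omega$ across the ramp by even reflection of $s$, and remove the corners
along the images of the cuts. Consider the minimum of the even function
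$P=E-\kappa\omega$, and suppose that it is negative. By Propositions \ref{pr:int} and
\ref{pr:shock} it is attained on an arc or on a cut. In the first case it is at least
$-O(\delta)$, by Proposition~\ref{pr:arc}. On the cuts $P\to0$, because the jets tend
to that of $u^j$ at a point of $P_j$. This proves the first inequality of
\eqref{eq:E}. For small $\delta$ it is incompatible with \eqref{eq:neg}, which proves
the second.
\end{proof}

\subsection{Construction of the entire flow}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The $Z_\delta$ are uniformly Lipschitz, so a subsequence converges uniformly to a
function $Z$ as $\delta\to0$. The lower bound for the derivative of $t/Z(te)$ passes
to the limit. Thus $Z$ again defines a homeomorphism $(X,Y)\mapsto\x$, and with it
$u$, $\Omega$ and $S$. Only the sides are mapped to the arcs. By \eqref{eq:E}, on each
compact subset of $\overline Q\setminus(\Sigma_L\cup\Sigma_R)$ the quantity $E$
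therefore has a positive lower bound for all small $\delta$. There $m=E$, and
$Z_\delta$ solves a fixed, uniformly elliptic equation with a fixed boundary
condition. By Lemma~\ref{le:reg} the convergence holds with all derivatives on such
sets.

Consequently $u$ solves \eqref{eq:pf} in $\Omega$ with $E\ge\kappa\omega>0$. It
satisfies the slip condition, and $0\le u\le\min(u^L,u^R)$. On $S$ we have $r>r_0$ by
\eqref{eq:neg}, so $S$ is a true compressive shock with $\pi\ge h(r_0)$. By
\eqref{eq:low}, $c^2\ge2/(\gamma+1)$ in $\Omega$, and $\pi$ is bounded. Hence $\rho$ is
well defined and lies between positive constants. Analyticity of $Z$ up to the top
follows from (F3), and gives analyticity of $u$ and $S$.

The region behind the shock lies between the ramp and the $L$ shock, hence in
$\overline U$. Put $u=0$ on the rest of $\overline U$. Then $u$ is bounded and
Lipschitz, and statements 1--3 hold. We next show that
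\begin{equation}\label{eq:ss}
 \int_U(\rho z\cdot\nabla\vartheta-2\rho\vartheta)\,d\x=0\qquad
 \text{for all }\vartheta\in C_c^\infty(\R^2).
\end{equation}
If the support of $\vartheta$ avoids the arcs and the tip, this follows by integration
by parts from the equation, the shock relations and the slip condition. Single points
are removable, since $\rho z$ is locally bounded. So we may assume that $\vartheta$ is
supported near a point of $P_j$ other than its upper endpoint.

Write $\x=v_j+Re$ with $|e|=1$, and let $w=u^j-u$. Near that point $w=0$ for
$R\ge c_j$, while for $R<c_j$ we have $w\ge0$ and
\[
 0\le E=c_j^2-R^2-(\gamma-1)w-\tfrac{\gamma+1}2\big(|\nabla w|^2-2R\,e\cdot\nabla w\big).
\]
Hence $|\nabla w|^2\le2R\,e\cdot\nabla w+c_j^2-R^2$. Divide by $R$ and integrate over
$c_j-\epsilon<R<c_j$. The first term on the right contributes
$-2w|_{R=c_j-\epsilon}\le0$, so
\begin{equation}\label{eq:layer}
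 \int_{c_j-\epsilon}^{c_j}|\nabla w|^2\,dR=O(\epsilon^2).
\end{equation}
In \eqref{eq:ss} we may replace $\vartheta$ by
$\vartheta\max(0,1-|R-c_j|/\epsilon)$, since the difference vanishes on the arc and is
a limit of test functions already treated. We may also subtract the same integral for
the constant state $j$, which is zero. By \eqref{eq:layer}, what remains is at most a
constant times
\[
 \frac1\epsilon\int_{\operatorname{supp}\vartheta\,\cap\{|R-c_j|<\epsilon\}}
 (w+|\nabla w|)\,d\x=O(\epsilon^{1/2}).
\]
This proves \eqref{eq:ss}.

Return to the original coordinates and set
\[
 \phi(t,\mathbf x)=v_I\cdot\mathbf x-\tfrac t2|v_I|^2-t\,u(\mathbf x/t).
\]
As $u$ is piecewise affine outside a compact set, $\nabla u$ and $u-\x\cdot\nabla u$
are bounded. So $\phi$ is Lipschitz, and $\phi(0,\mathbf x)=v_I\cdot\mathbf x$. For
$\vartheta$ as in \eqref{eq:weak}, apply \eqref{eq:ss} to $\x\mapsto\vartheta(t,t\x)$.
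This gives
\[
 \frac d{dt}\int_U\rho\vartheta\,d\mathbf x
 =\int_U\rho(\vartheta_t+\nabla\phi\cdot\nabla\vartheta)\,d\mathbf x\qquad(t>0).
\]
At time $t$ the shock stays within distance $O(t)$ of the ramp, so $\rho\to\rho_I$
boundedly in $U$ as $t\to0$. Integration in $t$ yields \eqref{eq:weak}.
\end{proof}

\subsection{Density and shock normals}

Two further bounds of \cite{EL}, which are not part of the theorem, follow from
Lemma~\ref{le:P}.

\begin{proposition}
In $\Omega$ we have $\rho>\rho_I$, and $v-v_I$ lies in the cone spanned by $N_L$ and
$N_R$. In particular the normals of $S$ lie between $N_R$ and $N_L$.
\end{proposition}

\begin{proof}
We argue for $\delta>0$ and pass to the limit. By \eqref{eq:E} and \eqref{eq:Earc},
$\nabla u=\nabla u^j+O(\delta)$ on $P_j$, and the same holds on small cuts. Since
$\nabla\pi=Mz$, the minimum of $\pi$ over the doubled domain is attained on the boundary
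or where $z=0$. Thus $\pi\ge\min(h(r_0),V^2/2)$ for small $\delta$.

Next, $Z_X\le0$ on $\Sigma_R$ by \eqref{eq:side}, and $Z_X<0$ on $\Sigma_L$. On the top,
$Z_{XX}=0$ implies $Z_{XY}=0$, so Hopf's lemma excludes a maximum of $Z_X$ there. Hence
$Z_X<0$ in $Q$, that is, $u_\xi>0$ in $\Omega$. We may therefore write
$\nabla u=r(\sin\theta,-\cos\theta)$ with $r>0$ and $0\le\theta\le\pi$, up to the
boundary. Then $\nabla\theta=M(\nabla u)^\perp/r^2$. At a maximum of $\theta$ on the
ramp or on $S$, with tangent $t$, the vector $Mt$ is orthogonal to $(\nabla u)^\perp$.
It is also orthogonal to $(0,1)$ on the ramp, and to $z+h'N$ on $S$ by \eqref{eq:tang}.
In both cases the two vectors are independent, on $S$ because $h'>z_n$. So $Mt=0$, hence
$M=0$, contrary to Hopf's lemma. Thus $\theta\le\beta+O(\delta)$.
\end{proof}

\section{Appendix}

\subsection{Regularity away from the corners}

\begin{lemma}\label{le:reg}
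Let $Z\in H^2$ solve \eqref{eq:Zeq} near a point, with $\ba$ smooth, bounded and
uniformly elliptic.
\begin{enumerate}
\item Suppose that the point is interior, or lies on a smooth boundary arc along which
$Z_Y=F(X,Y,Z,Z_X)$ with $F$ smooth. In the latter case suppose that $Z_X$ is bounded or
that $F$ has the form \eqref{eq:sidebc}. Then $Z$ is smooth near the point. If $Z$ is
Lipschitz, its local $C^k$ norms are bounded in terms of its Lipschitz norm, the
domain, $\ba$ and $F$.
\item If the point lies on a horizontal boundary segment along which
$Z=\varphi(X)\in C^{1,1}$, then $Z\in C^{1,\nu}$ near the point for some $\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1 let $G=Z_Y-F(X,Y,Z,Z_X)$, with $F=0$ in the interior case. Then $G\in H^1$, and
$G$ vanishes on the boundary arc. Let $b$ be the derivative of $F$ in its last argument,
a bounded function. We have
\[
 Z_{XY}=G_X+bZ_{XX}+f_1,\qquad Z_{YY}=G_Y+bZ_{XY}+f_2,
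\]
where $f_1,f_2$ are smooth functions of the jet of $Z$ and are $O(1+|\nabla Z|)$.
Together with \eqref{eq:Zeq}, these relations express $D^2Z$ through $\nabla G$. With
$d=\ba^{11}+2\ba^{12}b+\ba^{22}b^2>0$ we find
\[
 \begin{pmatrix}Z_{XY}\\-Z_{XX}\end{pmatrix}=\mathcal A\nabla G+f,\qquad
 \mathcal A=\frac1d\begin{pmatrix}\ba^{11}&-\ba^{22}b\\2\ba^{12}+\ba^{22}b&\ba^{22}\end{pmatrix},
\]
where $f=O(1+|\nabla Z|)$ lies in every $L^q$, $q<\infty$. The left-hand side is
divergence free, and the symmetric part of $\mathcal A$ is $\ba/d$. By (F2), $\nabla G$
and hence $D^2Z$ lie in some $L^q$ with $q>2$. So $Z\in C^{1,\nu}$.

If $Z\in C^{k,\nu}$ with $k\ge1$, then $\mathcal A,f\in C^{k-1,\nu}$. Schauder's estimates
for the Dirichlet problem in divergence form give $G\in C^{k,\nu}$, and so
$Z\in C^{k+1,\nu}$. Every step comes with an estimate. For Lipschitz $Z$ the first one
starts from the bound for $|G|$ and Caccioppoli's inequality.

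For part 2, exchange $X$ and $Y$ and apply the first paragraph to $G=Z_X-\varphi'(X)$. Now
$b=0$ and $f$ is bounded.
\end{proof}

\end{document}
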